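\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Wass}{\mathsf{W}_2}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Free energy of diluted spin glass models with convex Hamiltonians}
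\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the diluted Shcherbina--Tirozzi model at every temperature and edge density, for convex interactions of at most quadratic growth. The distributional equation for the spin marginals has a unique log-concave solution with finite second moment, and the free energy converges to the replica symmetric functional at this solution. For Lipschitz interactions uniqueness holds without these restrictions, which answers a question of Talagrand. In the quadratic model we find the free energy for every disorder distribution and decide both conjectures of Biswas, Chen and Sen. We also obtain the exponential rate of the volume cut out of a cube by sparse random convex constraints with a common interior point.
\end{abstract}

\maketitle

\section{Introduction}

In a diluted spin glass each spin takes part in a bounded number of interactions on average. In the replica symmetric phase, the cavity method describes the marginal of a typical spin by a distributional fixed point equation, and the free energy by a functional of its solution. To make this rigorous one must know which solution the system selects. The general uniqueness results require weak interactions or a subcritical interaction graph, see \cite[Chapter 6]{Tal} and \cite{BCS2}.

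The Shcherbina--Tirozzi (ST) model \cite{ST} has a convex Hamiltonian. Its Gibbs measure is therefore log-concave, and overlaps concentrate at every temperature \cite{Tal,BPS}. For the fully connected model, Camilli, Contucci and Mingione \cite{CCM} recently found the free energy by a variational argument that bypasses uniqueness. Talagrand \cite[Section 6.7]{Tal} introduced the diluted ST model, derived its fixed point equation for Lipschitz interactions, and asked whether the solution is unique at every temperature \cite[Research Problem 6.7.14]{Tal}. Biswas, Chen and Sen \cite{BCS} solved the model with a quadratic interaction whose coefficients are symmetric and have finite variance. There the symmetry removes the spin means from the free energy, and the remaining scalar equation for the variances is a contraction in logarithmic coordinates. They conjectured that the joint equation for means and variances also has a unique solution, and that their formula survives without symmetry.

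In this paper we prove uniqueness and compute the free energy for a class of convex interactions that contains both the Lipschitz and the quadratic ones. Smoothness, symmetry and high temperature are not assumed. Our uniqueness argument adapts the coupling method of Funaki and Spohn \cite{FS} for gradient Gibbs measures on $\mathbb Z^d$. The mass transport principle \cite{AL} replaces translation invariance, and local improvements of a coupling, in the manner of Dobrushin \cite{Dob}, replace the infinite-dimensional dynamics. A recent work in a similar spirit is that of Montanari and Ren \cite{MR}, who use Langevin dynamics for log-concave measures to show that certain Ising free energies depend only on the local limit of the graph.

\subsection{The model and main results}

Fix $\alpha>0$ and an integer $p\ge2$. Let $u:\R\to\R$ be convex with $u(x)\le C(1+x^2)$. Let $\theta:\R^p\to\R$ be a random convex function, and suppose that there are random variables $B,L\in[0,\infty)$ with
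\begin{equation}\label{H}
-B^2-B|x|\le\theta(x)\le B^2+L|x|^2\quad\text{for all }x\in\R^p,\qquad \E B^2<\infty .
\end{equation}
Here $|x|$ is the Euclidean norm. The inverse temperature is absorbed into $\theta$. A Lipschitz $\theta$ with $\E|\theta(0)|+\E\Lip(\theta)^2<\infty$ satisfies \eqref{H} with $B^2=|\theta(0)|+\Lip(\theta)^2$ and $L=1$. The function $\theta(x)=\beta(g\cdot x)^2$ satisfies it with $B=0$ and $L=\beta|g|^2$, for any random vector $g$.

Let $M$ be Poisson with mean $\alpha N$, let $(\theta_k,B_k,L_k)$ be copies of $(\theta,B,L)$, and let $I_k$ be uniform $p$-tuples of distinct elements of $[N]=\{1,\dots,N\}$, all independent. We call $\alpha$ the \emph{density} and the $k$th interaction a \emph{factor}. With $\eta$ the standard Gaussian measure on $\R$, put
\[
H_N(\sigma)=\sum_{k\le M}\theta_k(\sigma_{I_k})+\sum_{i\le N}u(\sigma_i),\qquad
Z_N=\int e^{-H_N}d\eta^{\otimes N},\qquad F_N=\frac1N\log Z_N .
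\]
The Gibbs measure is $G_N=Z_N^{-1}e^{-H_N}\eta^{\otimes N}$, its average is $\la\cdot\ra$, and $G_N^{(n)}$ is its marginal on the first $n$ spins. Permuting the arguments of $\theta$ at random does not change the law of $H_N$. We therefore assume that the law of $(\theta,B,L)$ is invariant under such permutations.

Let $\cM$ be the set of probability measures on $\R$ with all exponential moments finite. For a law $\mu$ on $\cM$, take $R\sim\mathrm{Poisson}(\alpha p)$, $\nu_{k,r}\sim\mu$ and copies $\theta_k$ of $\theta$, all independent, and set
\begin{equation}\label{rec}
\hat\nu_k(t)=\int e^{-\theta_k(x_1,\dots,x_{p-1},t)}\prod_{r<p}\nu_{k,r}(dx_r),\qquad
\nu(dt)=\frac1{\cZ}\,e^{-u(t)}\prod_{k\le R}\hat\nu_k(t)\,\eta(dt),
\end{equation}
where $\cZ$ is the normalizing constant. Since $0<\hat\nu_k(t)\le C_ke^{B_k|t|}$ for some finite $C_k$, we have $\nu\in\cM$. Define $T(\mu)$ to be the law of $\nu$. Let $\cX\subset\cM$ consist of the point masses and the measures with a log-concave density with respect to $\eta$. We call $\mu$ \emph{admissible} if $\mu(\cX)=1$ and $\E\int x^2\nu(dx)<\infty$ for $\nu\sim\mu$. Spaces of measures carry the weak topology.

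\begin{theorem}[Uniqueness and spin marginals]\label{thm:fp}
Assume \eqref{H}. For every $\alpha>0$, the operator $T$ has exactly one admissible fixed point $\mu(\alpha)$. If $\E\Lip(\theta)^2<\infty$, it has no other fixed point among all laws on $\cM$. For every $n\ge1$, the random measure $G_N^{(n)}$ converges in law to $\nu_1\otimes\dots\otimes\nu_n$, where the $\nu_i$ are i.i.d.\ with law $\mu(\alpha)$.
\end{theorem}

The second assertion answers Talagrand's question. For independent $\nu_1,\dots,\nu_p\sim\mu$, independent of $\theta$, and with $\cZ$ as in \eqref{rec}, define
\[
\cE(\mu)=\E\log\int e^{-\theta}\,d(\nu_1\otimes\dots\otimes\nu_p),\qquad
\cP(\mu)=\E\log\cZ-\alpha(p-1)\cE(\mu).
\]

\begin{theorem}[Free energy]\label{thm:fe}
Assume \eqref{H} and $\E\log(1+L)<\infty$. For every $\alpha>0$, the expectations in $\cP(\mu(\alpha))$ are finite and
\[
F_N\xrightarrow[N\to\infty]{L^1}\cP(\mu(\alpha))=\log\int e^{-u}d\eta+\int_0^\alpha\cE(\mu(s))\,ds .
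\]
\end{theorem}

We next specialize to the model of \cite{BCS}. Let $u(x)=-hx$ and $\theta(x)=\beta(\sum_{r\le p}g_rx_r)^2$, where $\beta>0$ and $g,g_1,\dots,g_p$ are i.i.d.\ with law $\cD$. Write $A_N=I+2\beta\sum_{k\le M}v_kv_k^T$, where $v_k\in\R^N$ is the coefficient vector of the $k$th factor. Then $G_N$ is Gaussian with mean $hA_N^{-1}\one$ and covariance $A_N^{-1}$, and
\begin{equation}\label{gauss}
F_N=\frac{h^2}{2N}\one^TA_N^{-1}\one-\frac1{2N}\log\det A_N .
\end{equation}
Consider the following equation for the law of a pair $(U,X)\in\R\times(0,1]$:
\begin{equation}\label{UX}
(U,X)\stackrel d=\Bigl(1-\sum_{k\le R}\sum_{r<p}\frac{2\beta\zeta_k\xi_{k,r}X_{k,r}U_{k,r}}{D_k},\ \Bigl(1+\sum_{k\le R}\frac{2\beta\zeta_k^2}{D_k}\Bigr)^{-1}\Bigr).
\end{equation}
Here $D_k=1+2\beta\sum_{r<p}\xi_{k,r}^2X_{k,r}$. The copies $(U_{k,r},X_{k,r})$ of $(U,X)$, the variables $\zeta_k,\xi_{k,r}\sim\cD$ and $R\sim\mathrm{Poisson}(\alpha p)$ are all independent.

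\begin{theorem}[Quadratic model]\label{thm:quad}
Let $\cD$ be any law on $\R$, and let $\alpha,\beta>0$ and $h\in\R$.
\begin{enumerate}
\item[(a)] Equation \eqref{UX} has exactly one solution with $\E(XU)^2<\infty$. For each $n$, the pairs $((A_N^{-1}\one)_i,(A_N^{-1})_{ii})$, $i\le n$, converge jointly in law to independent copies of $(XU,X)$. If $\E\log(1+|g|)<\infty$, then
\begin{equation}\label{quadF}
F_N\xrightarrow[N\to\infty]{L^1}\frac{h^2}2\E XU-\frac\alpha2\int_0^1\E\log\Bigl(1+2\beta\sum_{r\le p}g_r^2X_r(x)\Bigr)dx,
\end{equation}
where the $X_r(x)$ are copies of $X$ at density $\alpha x$, independent of each other and of the $g_r$. If $\E\log(1+|g|)=\infty$, then $F_N\to-\infty$ in probability.
\item[(b)] If $\E g^2<\infty$, this solution satisfies $\E XU\le\E X$, with equality if and only if $\cD$ is symmetric.
\item[(c)] If $\alpha p(p-1)\P(g\ne0)^2\le1$, then \eqref{UX} has no other solution. Otherwise it has infinitely many.
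\end{enumerate}
\end{theorem}

The formula of \cite[Theorem 1.2]{BCS} is \eqref{quadF} with $\E X$ in place of $\E XU$. (The arXiv version prints the determinant term with the opposite sign; we use the sign in \eqref{gauss} throughout.) By (b), Conjecture 1.4 of \cite{BCS} fails for \emph{every} nonsymmetric $\cD$, at all $\alpha,\beta>0$ and $h\neq0$. Conjecture 1.3 of \cite{BCS} asserts uniqueness in \eqref{UX} for $p=2$. It is true in the class $\E(XU)^2<\infty$ by (a), and (c) says exactly when it is true without a moment condition. Parts (c) and (a) also show that the moment condition in Theorem \ref{thm:fp} cannot be dropped and that the logarithmic moment in Theorem \ref{thm:fe} cannot be weakened.

Our last result concerns hard constraints, which motivate the diluted ST model; see \cite[Research Problems 6.7.1 and 6.7.2]{Tal}. Let $\Sigma\subseteq[-1,1]$ be a compact interval with $0$ in its interior, and put $|x|_\Sigma=\inf\{t>0:x\in t\Sigma\}$. Let $V\subseteq\R^p$ be a random closed convex set containing $[-r,r]^p$, for a random $r\in(0,1]$. With i.i.d.\ copies $(V_k,r_k)$ of $(V,r)$, independent of $M$ and the $I_k$, define
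\[
\mathcal K_N=\{\sigma\in\Sigma^N:\sigma_{I_k}\in V_k\text{ for all }k\le M\}.
\]
Let $\cP_\beta$ be the limit in Theorem \ref{thm:fe} for the Lipschitz functions $u(x)=\beta(\sqrt\beta\,|x|_\Sigma-1)_+$ and $\theta(x)=\beta\dist(\sqrt\beta\,x,V)$, where $\dist$ is the $\ell^\infty$ distance.

\begin{theorem}[Volume]\label{thm:vol}
If $\E\log(1/r)<\infty$, then for every $\alpha>0$ the limit
\[
a^*=\lim_{\beta\to\infty}\Bigl(\cP_\beta+\frac12\log(2\pi\beta)\Bigr)
\]
exists and is finite, and $N^{-1}\log\Vol(\mathcal K_N)\to a^*$ in $L^1$.
\end{theorem}

After a shift by $1/4$, the choice $\Sigma=[-1/4,3/4]$ and $V=\{x_1+x_2\le1/2\}$ is the continuous hardcore model of \cite{GR}, also studied in \cite{BCS2}. Theorem \ref{thm:vol} covers it at every density. Some interior condition is needed: for $V=\{x_1\le x_2\}$, a directed cycle makes the volume zero with probability bounded away from zero.

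\subsection{Open problems}

Two natural cases are not covered. First, we do not treat Gaussian spins with interactions of superquadratic growth, and in particular with hard constraints. Our proof needs spin times force to be integrable, and second moments no longer guarantee this. Second, Theorem \ref{thm:vol} gives $a^*$ as a limit of replica symmetric values. We do not prove uniqueness for the recursion with hard constraints.

\subsection{Structure of the paper}

Section \ref{sec:sketch} outlines the argument and Section \ref{sec:prelim} collects basic estimates. Uniqueness is proved in Section \ref{sec:uniq}, and Section \ref{sec:conv} completes the proof of Theorem \ref{thm:fp}. Theorems \ref{thm:fe}, \ref{thm:quad} and \ref{thm:vol} are proved in Sections \ref{sec:fe}, \ref{sec:quad} and \ref{sec:vol}.

\section{Proof sketch}\label{sec:sketch}

\noindent{\bf (i) Uniqueness.}
Two fixed points define two Gibbs measures on the same random tree. Take a root-independent coupling $(\sigma,\sigma')$ that nearly minimizes the mean of $(\sigma_o-\sigma_o')^2$ at the root $o$. A small Metropolis move, with common randomness for the two systems, preserves both measures and so cannot improve the coupling much. This forces the mean of $(\sigma_o-\sigma_o')(\partial_oH(\sigma)-\partial_oH(\sigma'))$ to be almost nonpositive. Mass transport rewrites this quantity as a sum over factors, and convexity then bounds it below by the mean of $(\sigma_o-\sigma_o')^2$. Hence the minimum is zero. Factors with large $L$ form finite clusters, over which we sum exactly, so no moment of $L$ is used.

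\smallskip
\noindent{\bf (ii) Convergence of the marginals.}
Removing a site moves the Gibbs measure by $O(1)$ in Wasserstein distance, so it barely changes the empirical distribution of the $N$ marginals. The cavity method then shows that every limit of this empirical distribution is almost surely an admissible fixed point. Uniqueness makes it deterministic.

\smallskip
\noindent{\bf (iii) The free energy.}
To take expectations of the cavity increments we need uniform integrability of $\la\sigma_1^2\ra$. The same integration by parts identity holds in the finite system and on the tree. Comparing the two shows that no second moment escapes in the limit.

\section{Preliminary estimates}\label{sec:prelim}

Put $\psi(x)=x^2/2+u(x)$, and let $\gamma$ be the probability measure proportional to $e^{-\psi(x)}dx$. Constants $C$ depend only on $p$, $u$, the law of $(B,L)$ and an upper bound for the density. Derivatives of convex functions are measurable choices of subgradients; they are continuous at Lebesgue-almost every point.

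For a unit vector $e$ and $t=B+|x|$, convexity and \eqref{H} give $t\,e\cdot\nabla\theta(x)\le\theta(x+te)-\theta(x)\le(2+4L)t^2$. Also $x\cdot\nabla\theta(x)\ge\theta(x)-\theta(0)$. Arguing similarly for $\psi$, we obtain
\begin{align}
|\nabla\theta(x)|&\le4(1+L)(B+|x|),& x\cdot\nabla\theta(x)&\ge-2B^2-B|x|,\label{grad}\\
|\psi'(x)|&\le C(1+|x|),& x\psi'(x)&\ge x^2-C|x|.\label{gradpsi}
\end{align}

Call a law $\rho$ on $\R^n$ \emph{strongly log-concave} if it has a log-concave density with respect to $\eta^{\otimes n}$. This property passes to marginals, by Pr\'ekopa's theorem. For such $\rho$, every Lipschitz $f$ and every law $\rho'$, we have \cite{BrL,BoL}
\begin{equation}\label{slc}
\mathrm{Var}_\rho f\le\Lip(f)^2,\qquad
\log\int e^{f}d\rho\le\int f\,d\rho+\frac{\Lip(f)^2}2,\qquad
\Wass^2(\rho',\rho)\le2\,\mathrm{KL}(\rho'\,\|\,\rho).
\end{equation}
Here $\Wass$ is the quadratic Wasserstein distance and $\mathrm{KL}$ is relative entropy. We write $\rho^W$ for the probability measure proportional to $e^{-W}\rho$.

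\begin{lemma}\label{lem:tilt}
Let $\rho$ be strongly log-concave and let $W=\sum_k\theta_k(x_{I_k})$ be a finite sum of factors. Put $\bar B=\sum_kB_k$, $\bar L=\sum_kL_k$, $I=\bigcup_kI_k$ and $q=\int|x_I|^2d\rho$. Then
\[
\log\int e^{-W}d\rho\le2\bar B^2+q/2,\qquad \Wass^2(\rho,\rho^W)\le6\bar B^2+(1+2\bar L)q .
\]
\end{lemma}

\begin{proof}
We have $-\bar B^2-\bar B|x_I|\le W\le\bar B^2+\bar L|x_I|^2$. The second inequality in \eqref{slc} bounds the logarithm by $\bar B^2+\bar B\sqrt q+\bar B^2/2\le 2\bar B^2+q/2$. Now apply the third inequality to the strongly log-concave measure $\rho^W$, using $\mathrm{KL}(\rho\,\|\,\rho^W)=\int W\,d\rho+\log\int e^{-W}d\rho$.
\end{proof}

\begin{lemma}\label{lem:cont}
The set $\cX$ is weakly closed. Let $\rho_j\to\rho$ weakly on $\R^n$, where the one-dimensional marginals of each $\rho_j$ lie in $\cX$. Then $\int f\,d\rho_j\to\int f\,d\rho$ for every $\rho$-a.e.\ continuous $f$ of at most exponential growth. In particular, $T$ is continuous on the set of laws on $\cX$.
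\end{lemma}

\begin{proof}
A probability measure $\nu$ is in $\cX$ exactly when $e^{x^2/2}\nu(dx)$ is a log-concave measure, and vague limits of log-concave measures are log-concave \cite{Bor}. For the second claim, \eqref{slc} and tightness show that the means of the $\rho_j$ are bounded. By \eqref{slc} again, each exponential moment is bounded in $j$, which gives uniform integrability. For fixed $R$ and $(\theta_k)$, the measure $\nu$ in \eqref{rec} is then a continuous function of the $\nu_{k,r}\in\cX$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $S_i=\sum_{k:\,i\in I_k}B_k$. Then
\begin{equation}\label{second}
\sum_{i\le N}\la\sigma_i^2\ra\le2N+\sum_{i\le N}(C+S_i)^2+4\sum_{k\le M}B_k^2,
\end{equation}
and consequently $\E\la\sigma_1^2\ra\le C$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{ibp}
N=\sum_{i\le N}\la\sigma_i\psi'(\sigma_i)\ra+\sum_{k\le M}\la\sigma_{I_k}\cdot\nabla\theta_k(\sigma_{I_k})\ra .
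\end{equation}
By \eqref{grad} and \eqref{gradpsi}, the right side is at least $\sum_i\la\sigma_i^2-(C+S_i)|\sigma_i|\ra-2\sum_kB_k^2$. This implies \eqref{second}. The compound Poisson variable $S_i$ has bounded second moment.
\end{proof}

Finally, fix $K$ with $\alpha p(p-1)\P(L>K)<1$. A factor is \emph{heavy} if its $L$ exceeds $K$, and \emph{light} otherwise. The \emph{cluster} of a site is the set of sites that can be reached from it through heavy factors.

\section{Uniqueness of the fixed point}\label{sec:uniq}

\begin{prop}\label{prop:uniq}
Let $\mu$ and $\mu'$ be fixed points of $T$. If both are admissible, or if $\E\Lip(\theta)^2<\infty$, then $\mu=\mu'$.
\end{prop}

We keep the hypotheses of this proposition throughout the section.

\subsection{Gibbs measures on the tree}

Let $\mathbb T$ be the random hypertree with root site $o$ in which every site has a Poisson$(\alpha p)$ number of child factors and every factor has $p-1$ child sites. Each factor $a$ carries an independent mark $(\theta_a,B_a,L_a)$. We regard $\theta_a$ as a function of $\sigma_a=(\sigma_i)_{i\in a}$, with the parent as last argument. By the choice of $K$, all clusters are finite almost surely.

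By Kolmogorov's extension theorem, as in \cite{AB}, we can attach measures $\nu_i$ to the sites with two properties. Each $\nu_i$ is obtained from the measures of its children by \eqref{rec}. Given the marked tree up to generation $n$, the measures in generation $n$ are i.i.d.\ with law $\mu$. Construct $(\nu_i')$ from $\mu'$ in the same way, conditionally independently of $(\nu_i)$ given $\mathbb T$. Given the factors at the root, the subtrees of its children, with both families attached, are i.i.d.\ copies of the whole. Indeed, this holds for each family separately and is preserved by the conditionally independent coupling.

Set $\nu_{i\to a}=\nu_i$ when $a$ is the parent of $i$. Define all other messages, starting from the root, by
\[
\hat\nu_{a\to i}(\sigma_i)=\int e^{-\theta_a(\sigma_a)}\prod_{j\in a\setminus\{i\}}\nu_{j\to a}(d\sigma_j),\qquad
\nu_{i\to a}(dt)\propto e^{-\psi(t)}\prod_{b\ni i,\,b\ne a}\hat\nu_{b\to i}(t)\,dt .
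\]
These relations then hold for every incident pair $(i,a)$. Let $\omega$ be the marked tree with all messages of both families. Consider finite connected sets $\Lambda$ of sites that contain exactly one or all of the sites of each factor they meet. The probability densities proportional to
\[
\prod_{a\subseteq\Lambda}e^{-\theta_a(\sigma_a)}\prod_{i\in\Lambda}\Bigl(e^{-\psi(\sigma_i)}\prod_{b\ni i,\,b\not\subseteq\Lambda}\hat\nu_{b\to i}(\sigma_i)\Bigr)
\]
are consistent in $\Lambda$, by the message relations. They define a law $P=P_\omega$ on spin configurations that does not depend on the root. Its finite-dimensional marginals are absolutely continuous and have all moments. Under $P$ the spin $\sigma_o$ has law $\nu_o$. Given all other spins, $\sigma_i$ has density proportional to $e^{-H_i}$, where
\[
H_i(\sigma)=\psi(\sigma_i)+\sum_{a\ni i}\theta_a(\sigma_a).
\]
Define $P'$ likewise from the primed messages. In this section $\la\cdot\ra$ denotes the average under $P$.

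Apply Mecke's formula \cite[Theorem 4.1]{LP} to the factors at the root. Under the measure $(\alpha p)^{-1}\E\sum_{a\ni o}$, the mark of $a$ has the law of $(\theta,B,L)$. The $p$ trees obtained by deleting $a$, with their messages directed towards $a$, are i.i.d.\ and independent of this mark. In particular,
\begin{equation}\label{mecke}
\sigma_a\text{ has law }\rho^\theta\text{ under }P,\quad\text{where }\rho=\nu_1\otimes\dots\otimes\nu_p,
\end{equation}
and the $\nu_r\sim\mu$ are independent of each other and of the mark. This description is symmetric in the $p$ sites of $a$. Thus $(\omega,o)$ is involution invariant, and so satisfies the mass transport principle \cite[Proposition 2.2]{AL}: $\E\sum_jF(\omega,o,j)=\E\sum_jF(\omega,j,o)$ for every nonnegative measurable $F$ that is invariant under isomorphisms.

Let $\cC$ be the cluster of $o$. We use two consequences of mass transport:
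\begin{equation}\label{mt}
\E\sum_{a\ni o}f(a,o)=\frac1p\,\E\sum_{a\ni o}\sum_{i\in a}f(a,i),\qquad
\E\frac1{|\cC|}\sum_{i\in\cC}y_i=\E y_o .
\end{equation}
They hold for invariant functions $f$ and $y$ of $\omega$ such that $\sum_{a\ni o}f(a,o)_-$ and $(y_o)_-$ are integrable.

\begin{lemma}\label{lem:int}
We have $\E\la\sigma_o^2\ra<\infty$ and $\E\sum_{a\ni o\text{ light}}(B_a^2+\la|\sigma_a|^2\ra)<\infty$. The same holds for $P'$.
\end{lemma}

\begin{proof}
Let $\mu$ be admissible. The first bound is part of the definition. In \eqref{mecke}, the measure $\rho$ is strongly log-concave. With $q=\int|x|^2d\rho$, Lemma \ref{lem:tilt} gives $\int|x|^2d\rho^\theta\le12B^2+4(1+L)q$. This is integrable on $\{L\le K\}$.

In the Lipschitz case, $\nu_o(dx)\propto e^{-\psi(x)-\phi(x)}dx$ with $\Lip(\phi)\le S:=\sum_{a\ni o}\Lip(\theta_a)$. Then $1=\int x(\psi'+\phi')\,d\nu_o\ge\int(x^2-(C+S)|x|)\,d\nu_o$, so $\la\sigma_o^2\ra\le2+(C+S)^2$. If $R$ is the number of factors at $o$, then \eqref{mt} gives $\E\sum_{a\ni o}\la|\sigma_a|^2\ra=p\,\E R\la\sigma_o^2\ra<\infty$.
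\end{proof}

\subsection{Local improvement of a coupling}

An \emph{invariant coupling} $\pi$ is a measurable assignment to $\omega$ of a coupling $\pi_\omega$ of $P_\omega$ and $P'_\omega$ that ignores the root and commutes with isomorphisms. The product is an example. Write $\delta_i=\sigma_i-\sigma_i'$ and
\[
D(\pi)=\E\int\delta_o^2\,d\pi_\omega,\qquad
J_i(\pi)=\int\delta_i\bigl(\partial_iH_i(\sigma)-\partial_iH_i(\sigma')\bigr)\,d\pi_\omega .
\]
Let $D_*$ be the infimum of $D$ over invariant couplings. It is finite by Lemma \ref{lem:int}.

\begin{lemma}\label{lem:local}
If $D(\pi_n)\le D_*+n^{-3}$, then $J_o(\pi_n)_+\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $\omega$, a site $i$ and $\varepsilon\in(0,1]$. For $s=\pm1$ let
\[
q_s(\sigma)=\min\bigl\{1,\exp\bigl(H_i(\sigma)-H_i(\sigma+s\varepsilon e_i)\bigr)\bigr\}.
\]
The Metropolis move at $i$ draws a uniform sign $s$ and a uniform $\xi\in[0,1]$, and adds $s\varepsilon$ to $\sigma_i$ if $\xi\le q_s(\sigma)$. By detailed balance it preserves both $P$ and $P'$. Apply it to $\sigma$ and $\sigma'$ with the same $(s,\xi)$. The expected change of $\delta_i^2$ is
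\begin{equation}\label{change}
\varepsilon\delta_i\sum_{s=\pm1}s\bigl(q_s(\sigma)-q_s(\sigma')\bigr)+\frac{\varepsilon^2}2\sum_{s=\pm1}|q_s(\sigma)-q_s(\sigma')| .
\end{equation}
As $\varepsilon\downarrow0$, we have $(1-q_s)/\varepsilon\to(s\,\partial_iH_i)_+$ almost everywhere. By \eqref{grad} and \eqref{gradpsi}, the left side is bounded by a linear function of finitely many $|\sigma_j|$. Hence
\[
\varepsilon^{-1}\sum_ss\,q_s\to-\partial_iH_i\quad\text{and}\quad q_s\to1\qquad\text{in }L^2(P)\text{ and in }L^2(P').
\]
By the Cauchy--Schwarz inequality, the integral of \eqref{change} against any coupling $\pi_\omega$ is at most
\[
-\varepsilon^2\bigl(J_i(\pi)-r_i(\varepsilon)\bigr).
\]
Here $r_i(\varepsilon)$ depends only on $\omega$ and $i$, \emph{not on $\pi$}, and tends to zero as $\varepsilon\downarrow0$.

Now give the sites i.i.d.\ uniform labels, and select a site if its label is smaller than those of its neighbors. A site $i$ with $d_i$ neighbors is selected with probability $1/(1+d_i)$. Perform independent coupled moves at all selected sites with $J_i(\pi)>r_i(\varepsilon)$. These sites are pairwise nonadjacent and, given $\omega$, are chosen independently of the spins. The moves therefore commute, and only finitely many affect any finite-dimensional marginal. So $P$ and $P'$ are preserved. Averaging over the labels gives an invariant coupling, whence
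\[
D_*\le D(\pi)-\varepsilon^2\,\E\frac{(J_o(\pi)-r_o(\varepsilon))_+}{1+d_o}.
\]
For $\pi=\pi_n$ and $\varepsilon=1/n$, the last expectation is at most $1/n$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:uniq}}

For an invariant coupling $\pi$, put
\[
w_i=\int\delta_i^2\,d\pi_\omega,\qquad f(a,i)=\int\delta_i\bigl(\partial_i\theta_a(\sigma_a)-\partial_i\theta_a(\sigma_a')\bigr)\,d\pi_\omega .
\]
Convexity of $u$ and of $\theta_a$ gives
\[
J_i(\pi)\ge w_i+\sum_{a\ni i}f(a,i),\qquad \sum_{i\in a}f(a,i)\ge0 .
\]
A heavy factor that meets $\cC$ is contained in $\cC$. Summing over $\cC$ and discarding the heavy factors, we get
\begin{equation}\label{cluster}
Y(\pi):=\frac1{|\cC|}\sum_{i\in\cC}\Bigl(w_i+\sum_{a\ni i\text{ light}}f(a,i)\Bigr)\le\frac1{|\cC|}\sum_{i\in\cC}J_i(\pi).
\end{equation}
For light $a$, \eqref{grad} gives $|f(a,i)|\le C(B_a^2+\int|\sigma_a|^2dP+\int|\sigma_a|^2dP')$. By Lemma \ref{lem:int} and \eqref{mt}, $|Y(\pi)|$ is bounded by an integrable variable that does not depend on $\pi$. Moreover, \eqref{mt} gives
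\[
\E Y(\pi)=D(\pi)+\frac1p\,\E\sum_{a\ni o\text{ light}}\ \sum_{i\in a}f(a,i)\ge D_* .
\]
Take $\pi_n$ as in Lemma \ref{lem:local}. Applying \eqref{mt} to $\min\{1,J_i(\pi_n)_+\}$ shows that $\max_{i\in\cC}J_i(\pi_n)_+\to0$ in probability. By \eqref{cluster} and dominated convergence, $\E Y(\pi_n)_+\to0$. Thus $D_*=0$. Since $\E\Wass^2(\nu_o,\nu_o')\le D_*$, we conclude that $\nu_o=\nu_o'$ almost surely, and so $\mu=\mu'$.\qed

\subsection{Integration by parts on the tree}

The next identity will be used in Section \ref{sec:fe}. Put $S_o=\sum_{a\ni o}B_a$ and
\[
\Theta(x)=x\cdot\nabla\theta(x)+2B^2+B\sum_{r\le p}|x_r| .
\]
By \eqref{grad}, $\Theta\ge0$.

\begin{lemma}\label{lem:virial}
With $\rho$ as in \eqref{mecke},
\[
\E\la\sigma_o\psi'(\sigma_o)\ra+\alpha\,\E\int\Theta\,d\rho^\theta=1+2\alpha\,\E B^2+\E S_o\la|\sigma_o|\ra<\infty .
\]
\end{lemma}

\begin{proof}
Let $f(a,i)=\la\sigma_i\partial_i\theta_a(\sigma_a)\ra$ and $v_a=\sum_{i\in a}f(a,i)$. Integration by parts in the conditional law of $\sigma_i$ gives $\la\sigma_i\partial_iH_i\ra=1$. Averaging over $\cC$, we obtain
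\[
1=\frac1{|\cC|}\sum_{i\in\cC}\Bigl(\la\sigma_i\psi'(\sigma_i)\ra+\sum_{a\ni i\text{ light}}f(a,i)+\frac1p\sum_{a\ni i\text{ heavy}}v_a\Bigr).
\]
At $i=o$, the first two terms are integrable by Lemma \ref{lem:int}. The third has an integrable negative part, by \eqref{grad} and because
\[
\frac1p\,\E\sum_{a\ni o}B_a\sum_{i\in a}\la|\sigma_i|\ra=\E S_o\la|\sigma_o|\ra<\infty .
\]
So \eqref{mt} gives $1=\E\la\sigma_o\psi'(\sigma_o)\ra+p^{-1}\E\sum_{a\ni o}v_a$. Add the preceding display and $2\alpha\E B^2$, and use \eqref{mecke}.
\end{proof}

\section{Convergence of the spin marginals}\label{sec:conv}

In this section the density may be any sequence $\alpha_N\to\alpha\in[0,\infty)$. Let $\nu_i^N\in\cX$ be the law of $\sigma_i$ under $G_N$, and let $\mu_N$ be the empirical distribution of $\nu_1^N,\dots,\nu_N^N$. A minus sign marks the system on $[N-1]$ obtained by deleting site $N$ and all factors containing it. This system has a Poisson$(\alpha_N(N-p))$ number of factors and is independent of the deleted ones.

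\begin{prop}\label{prop:conv}
The operator $T$ has an admissible fixed point $\mu(\alpha)$, and $\mu_N\to\mu(\alpha)$ in probability. For each $n$, $G_N^{(n)}$ converges in law to a product of $n$ independent samples from $\mu(\alpha)$. Moreover, $(S_N,\nu_N^N,Z_N/Z^-)$ converges in law to $(\sum_{k\le R}B_k,\nu,\cZ)$, with $\nu$ and $\cZ$ given by \eqref{rec} for $\mu=\mu(\alpha)$.
\end{prop}

Together with Proposition \ref{prop:uniq}, this proves Theorem \ref{thm:fp}.

\begin{proof}
\emph{Step 1: subsequential limits.}
The sets $\{\nu\in\cX:\int x^2d\nu\le c\}$ are compact. By Lemma \ref{lem:second}, the laws of $\mu_N$ are therefore tight. Pass to a subsequence along which $\mu_N$ converges in law to a random $\bar\mu$. By Fatou's lemma, $\bar\mu$ is almost surely admissible. By exchangeability, $(\mu_N,\nu_1^N,\dots,\nu_n^N)$ converges in law to $(\bar\mu,\nu_1,\dots,\nu_n)$, where the $\nu_i$ are i.i.d.\ with law $\bar\mu$ given $\bar\mu$.

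\emph{Step 2: factorization.}
Let $f_1,\dots,f_n:\R\to[-1,1]$ be $1$-Lipschitz, and put $F=\prod_{i<n}f_i(\sigma_i)$. For a unit vector $(c_j)$, \eqref{slc} shows that $\sum_jc_jf_n(\sigma_j)$ has Gibbs variance at most one. So does $F$. Hence
\[
\sum_{j\ge n}\mathrm{Cov}_{G_N}\bigl(F,f_n(\sigma_j)\bigr)^2\le1 .
\]
By exchangeability, each term has mean at most $1/(N-n+1)$. Induction on $n$ gives
\[
\Bigl\la\prod_{i\le n}f_i(\sigma_i)\Bigr\ra-\prod_{i\le n}\la f_i(\sigma_i)\ra\to0\quad\text{in }L^1 .
\]
A countable family of such products determines a measure on $\R^n$. Therefore
\begin{equation}\label{prod}
(\mu_N,G_N^{(n)})\Rightarrow(\bar\mu,\nu_1\otimes\dots\otimes\nu_n).
\end{equation}

\emph{Step 3: removing a site.}
Let $W$ be the sum of the factors containing $N$, so that $G_N=(G^-\otimes\gamma)^W$. Their number is Poisson$(\alpha_Np)$. By Lemmas \ref{lem:tilt} and \ref{lem:second}, the right side of
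\[
\sum_{i<N}\Wass^2(\nu_i^N,\nu_i^-)\le\Wass^2(G_N,G^-\otimes\gamma)
\]
is bounded in probability. So the distance between $\mu_N$ and $\mu^-$ tends to zero in probability. In particular, Steps 1 and 2 give \eqref{prod} for $G^-$, with the same $\bar\mu$.

With probability tending to one, the factors containing $N$ have no other site in common. By symmetry we may take $\sigma_N$ as their last argument and label their other sites $1,2,\dots$. Then $\nu_N^N$ is the normalization of
\[
e^{-u(t)}\Bigl(\int e^{-W(\sigma,t)}G^-(d\sigma)\Bigr)\eta(dt),
\]
and the total mass of this measure is $Z_N/Z^-$. By \eqref{prod} for $G^-$ and Lemma \ref{lem:cont}, $(\mu_N,S_N,\nu_N^N,Z_N/Z^-)$ converges in law to $(\bar\mu,\sum_kB_k,\nu,\cZ)$, where \eqref{rec} is run with input law $\bar\mu$.

Thus the conditional law of $\nu$ given $\bar\mu$ is $T(\bar\mu)$. By Step 1 it is also $\bar\mu$. So $\bar\mu$ is almost surely an admissible fixed point. By Proposition \ref{prop:uniq}, it is deterministic and does not depend on the subsequence.
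\end{proof}

\section{Proof of Theorem \ref{thm:fe}}\label{sec:fe}

\subsection{Uniform integrability}

\begin{lemma}\label{lem:ui}
The variables $\la\sigma_1^2\ra$, for all $N$ and all densities at most $\alpha$, are uniformly integrable.
\end{lemma}

\begin{proof}
For fixed $N$, the right side of \eqref{second} at density $\alpha$ is a stochastic upper bound. It therefore suffices to consider sequences $N\to\infty$ with $\alpha_N\to\alpha'\in[0,\alpha]$. Let $\rho_N=G_N^{(p)}$, and take $(\theta,B)$ independent of it. Taking expectations in \eqref{ibp} and using Mecke's formula gives
\begin{equation}\label{virialN}
\E\la\sigma_1\psi'(\sigma_1)\ra+\alpha_N\E\int\Theta\,d\rho_N^\theta=1+2\alpha_N\E B^2+\E S_1\la|\sigma_1|\ra .
\end{equation}
The variables $S_1^2$ are uniformly integrable and $\la|\sigma_1|\ra$ is bounded in $L^2$, so $S_1\la|\sigma_1|\ra$ is uniformly integrable. By Proposition \ref{prop:conv}, the right side of \eqref{virialN} converges to the right side of Lemma \ref{lem:virial} at density $\alpha'$.

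The limit $\rho$ of $\rho_N$ is absolutely continuous. By Lemma \ref{lem:cont}, both $y_N=\la\sigma_1\psi'(\sigma_1)\ra$ and $\int\Theta\,d\rho_N^\theta$ converge in law to their counterparts on the tree. Call the first limit $y$. Since $\Theta\ge0$, Fatou's lemma and Lemma \ref{lem:virial} give $\limsup\E y_N\le\E y<\infty$. By \eqref{gradpsi}, $\la\sigma_1^2\ra\le2y_N+C$, and in particular $y_N\ge-C$. A sequence that is bounded below, converges in law to $y$ and satisfies $\limsup\E y_N\le\E y<\infty$ is uniformly integrable. The lemma follows.
\end{proof}

Add to the system one independent factor on the sites $1,\dots,p$. Consider all partition functions obtained from this enlarged system by deleting some of the factors that contain site $1$. Let $\Delta$ be the largest difference between the logarithms of two of them.

\begin{lemma}\label{lem:incr}
If $\E\log(1+L)<\infty$, then the variables $\Delta$, for all $N$ and all densities at most $\alpha$, are uniformly integrable. Also $\E|\log Z_N|<\infty$.
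\end{lemma}

\begin{proof}
Let $\cC$ be the union of the clusters of $1,\dots,p$. Let $\cF$ be the set of factors meeting $\cC$, including the added one. Then $|\cC|\le p|\cF|$, and every factor of $\cF$ with a site outside $\cC$ is light. Let $\la\cdot\ra^0$ be the Gibbs average with all of $\cF$ deleted. Under it the spins in $\cC$ are i.i.d.\ with law $\gamma$ and independent of the others. Put
\[
Q=\sum_{k\in\cF}\ \sum_{j\in I_k\setminus\cC}\la\sigma_j^2\ra^0 .
\]
We claim that, for the sum $W$ of any subset of $\cF$,
\begin{equation}\label{Xi}
\bigl|\log\la e^{-W}\ra^0\bigr|\le\Xi:=C\Bigl[\Bigl(\sum_{k\in\cF}B_k\Bigr)^2+\sum_{k\in\cF}\bigl(1+\log(1+L_k)\bigr)+Q\Bigr].
\end{equation}
The upper bound follows from Lemma \ref{lem:tilt}. For the lower bound, restrict each spin $i\in\cC$ to $[-\varepsilon_i,\varepsilon_i]$, where $\varepsilon_i=\prod_{k\in\cF:\,i\in I_k}(1+L_k)^{-1/2}$. This interval has $\gamma$-measure at least $\varepsilon_i/C$. On the restricted set,
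\[
\theta_k(\sigma_{I_k})\le B_k^2+p+K\sum_{j\in I_k\setminus\cC}\sigma_j^2\qquad(k\in\cF).
\]
Jensen's inequality in the spins outside $\cC$ now proves \eqref{Xi}, and hence $\Delta\le2\Xi$. The same bounds with $\cC=[N]$ show that $\log Z_N$ is integrable.

Explore $\cC$ one site at a time. Each site reveals at most a Poisson$(\alpha p)$ number of new factors with fresh marks, and each heavy one adds at most $p-1$ sites. Apart from the added factor, the first two terms of $\Xi$ are thus stochastically bounded by the same expressions over $p$ independent clusters of $\mathbb T$. These clusters are subcritical branching processes with finite offspring variance. Since $\E B^2<\infty$ and $\E\log(1+L)<\infty$, both terms have integrable bounds that do not depend on $N$.

Given $\cC$ and $\cF$, the remaining factors form a system of the original kind on $[N]\setminus\cC$, with density at most $\alpha$. So $Q$ is a sum of at most $p|\cF|$ terms whose conditional laws lie in the uniformly integrable family of Lemma \ref{lem:ui}. As $|\cF|$ is uniformly integrable, so is $Q$.
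\end{proof}

\subsection{Concentration of the free energy}

Divide the factors into $N$ independent blocks according to their smallest site. Let $\Delta_i$ be the change in $\log Z_N$ caused by adding block $i$ to all the others. By symmetry, $|\Delta_i|$ is stochastically bounded by $\Delta$. If $\E_i$ denotes conditional expectation given the first $i$ blocks, then
\[
\log Z_N-\E\log Z_N=\sum_{i\le N}(\E_i-\E_{i-1})\Delta_i .
\]
Split each $\Delta_i$ according to whether $|\Delta_i|\le t$, and use orthogonality of martingale differences for the bounded parts. This gives
\[
\E|F_N-\E F_N|\le\frac{2t}{\sqrt N}+2\,\E[\Delta;\Delta>t].
\]
By Lemma \ref{lem:incr}, $\E|F_N-\E F_N|\to0$.

\subsection{The two formulas}

Let $\Phi_N(m)$ be the mean of $\log Z$ for $N$ sites and a Poisson$(m)$ number of factors. Differentiating the Poisson weights gives
\begin{equation}\label{deriv}
\Phi_N'(m)=\E\log\int e^{-\theta}\,dG_N^{(p)},
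\end{equation}
with $\theta$ independent of the system. The logarithm is at most $\Delta$ in absolute value. Hence $\Phi_N'(m)$ is uniformly bounded for $m\le\alpha N$. By Proposition \ref{prop:conv} and Lemmas \ref{lem:cont} and \ref{lem:incr}, it converges to the finite number $\cE(\mu(s))$ whenever $m/N\to s$. Integrating \eqref{deriv} yields
\[
\lim_{N\to\infty}\E F_N=\log\int e^{-u}d\eta+\int_0^\alpha\cE(\mu(s))\,ds .
\]
For the other formula we use the cavity scheme of \cite{ASS}:
\[
\Phi_N(\alpha N)-\Phi_{N-1}(\alpha(N-1))=\E\log\frac{Z_N}{Z^-}-\int_{\alpha(N-p)}^{\alpha(N-1)}\Phi_{N-1}'(m)\,dm .
\]
The integral tends to $\alpha(p-1)\cE(\mu(\alpha))$. The variable $|\log(Z_N/Z^-)|$ is stochastically bounded by $\Delta+C$, so the first term tends to $\E\log\cZ$ by Proposition \ref{prop:conv}. Taking Ces\`aro averages gives $\E F_N\to\cP(\mu(\alpha))$. This proves Theorem \ref{thm:fe}.\qed

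\section{Proof of Theorem \ref{thm:quad}}\label{sec:quad}

For independent $x_r\sim N(m_r,X_r)$ and $D=1+2\beta\sum_r\xi_r^2X_r$, a Gaussian integral gives
\begin{equation}\label{gint}
\E\exp\Bigl(-\beta\Bigl(c+\sum_r\xi_rx_r\Bigr)^2\Bigr)=D^{-1/2}\exp\Bigl(-\frac\beta D\Bigl(c+\sum_r\xi_rm_r\Bigr)^2\Bigr).
\end{equation}
So \eqref{rec} maps the measures $N(hX_{k,r}U_{k,r},X_{k,r})$ to $N(hXU,X)$, with $(U,X)$ equal to the right side of \eqref{UX}. Taking $h=0$ in Theorem \ref{thm:fp} shows that the equation for $X$ alone has at most one solution, as was first proved in \cite{BCS}.

\subsection{The free energy}

Take $h=1$. The solutions of \eqref{UX} with $\E(XU)^2<\infty$ correspond to the admissible fixed points of $T$ carried by nondegenerate Gaussians. The finite-volume marginals are Gaussian, and samples from a fixed point are absolutely continuous. So $\mu(\alpha)$ is of this form, and the first two claims in (a) follow from Theorem \ref{thm:fp}.

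Since $\mu_N\to\mu(\alpha)$ in probability, Lemmas \ref{lem:cont} and \ref{lem:second} give
\[
\frac1N\one^TA_N^{-1}\one=\frac1N\sum_{i\le N}\int x\,\nu_i^N(dx)\to\E XU\quad\text{in }L^1 .
\]
The determinant term in \eqref{gauss} is the free energy at $h=0$. If $\E\log(1+|g|)<\infty$, Theorem \ref{thm:fe} and \eqref{gint} identify its limit, and \eqref{quadF} follows.

Suppose that $\E\log(1+|g|)=\infty$. For some $c>0$, with probability tending to one, at least $cN$ factors share no site with any other factor. Their coefficients are i.i.d., and $\log\det A_N$ is at least the sum of $\log(1+2\beta|v_k|^2)$ over them. Thus $N^{-1}\log\det A_N\to\infty$ in probability, while $N^{-1}\one^TA_N^{-1}\one\le1$. This proves (a).

\subsection{The role of symmetry}

Take $h=1$ and let $\epsilon_r$ be independent uniform signs. For $t\in[0,1]$, consider the model in which each factor has coefficients $(g_r)$ with probability $t$ and $(\epsilon_rg_r)$ otherwise. Its admissible fixed point $\mu_t$ is the law of a Gaussian $N(Y,X)$. We write $\E_t$ for the corresponding expectation and $F(t)$ for the limiting free energy.

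The equation for $X$ involves only squared coefficients, so the law of $X$ and the determinant term do not depend on $t$. At $t=0$, changing the signs of all $\zeta_k$ in \eqref{UX} gives $(U,X)\stackrel d=(2-U,X)$. Since $Y=XU$, it follows that $\E_0[Y\mid X]=X$. As in the proof of (a),
\[
F(1)-F(0)=\tfrac12(\E_1Y-\E X).
\]
On the other hand, as in \eqref{deriv}, the $t$-derivative of $\E F_N$ is $\alpha$ times the difference between the mean increments of $\log Z_N$ for the two kinds of factor. These are bounded uniformly in $t$, because $\E g^2<\infty$. They converge by Proposition \ref{prop:conv} and Lemma \ref{lem:incr}. Using \eqref{gint} and averaging over the signs, we find
\begin{equation}\label{gap}
\E_1Y-\E X=-2\alpha\beta p(p-1)\int_0^1\Gamma(t)\,dt,\qquad
\Gamma(t)=\E_t\frac{g_1Y_1\,g_2Y_2}{1+2\beta\sum_{r\le p}g_r^2X_r}.
\end{equation}
Here the pairs $(Y_r,X_r)$ are i.i.d.\ and independent of the $g_r$. Put $m_t(s)=\E_t[gYe^{-sg^2X}]$. The identity $1/z=\int_0^\infty e^{-sz}ds$ gives
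\[
\Gamma(t)=\int_0^\infty e^{-s}\,m_t(2\beta s)^2\bigl(\E e^{-2\beta sg^2X}\bigr)^{p-2}ds\ \ge0 .
\]
This proves the inequality in (b), and equality when $\cD$ is symmetric.

Suppose that equality holds. Then $m_{t_n}\equiv0$ along some sequence $t_n\to0$. The laws $\mu_t$ have uniformly bounded second moments by Lemma \ref{lem:second}. The operators for $t$ and for $0$ give outputs within $\alpha pt$ in total variation. By Lemma \ref{lem:cont}, every limit point of $\mu_{t_n}$ is an admissible fixed point for $t=0$, and so equals $\mu_0$. Hence
\[
\E\bigl[gXe^{-sg^2X}\bigr]=m_0(s)=0\qquad\text{for all }s>0 .
\]
Multiply by $s^{-1/2+\mathrm i\tau}$, with $\tau\in\R$, and integrate over $s>0$. The integral converges absolutely, and the Gamma function has no zeros, so
\[
\E\bigl[\operatorname{sgn}(g)|g|^{-2\mathrm i\tau};\,g\ne0\bigr]\cdot\E X^{1/2-\mathrm i\tau}=0 .
\]
The function $z\mapsto\E X^z$ is analytic on $\{\operatorname{Re}z>0\}$ and not identically zero, so its zeros are isolated. By continuity, the first factor vanishes for every $\tau$. Thus the distributions of $\log|g|$ on $\{g>0\}$ and on $\{g<0\}$ have the same Fourier transform. This means that $\cD$ is symmetric, and proves (b).

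\subsection{Solutions with heavy tails}

Put $w_{k,r}=2\beta\zeta_k\xi_{k,r}X_{k,r}/D_k$, so that the first coordinate of \eqref{UX} reads $U=1-\sum w_{k,r}U_{k,r}$. Any solution extends to a process $(U_i,X_i)$ on $\mathbb T$, as in Section \ref{sec:uniq}. Let $\Pi_{ij}$ be the product of the weights on the path from $i$ to a descendant $j$, with $\Pi_{ii}=1$. A weight is nonzero exactly when $\zeta_k\xi_{k,r}\ne0$. The sites with $\Pi_{oj}\ne0$ therefore form a Galton--Watson tree with mean offspring $\alpha p(p-1)\P(g\ne0)^2$.

If this mean is at most one, the tree is finite. Then $U_o$ is a function of $\mathbb T$ and $(X_i)$, whose joint law is unique. So \eqref{UX} has only one solution.

Suppose now that the tree survives with probability $q>0$. We add to $U$ a solution of the homogeneous equation, as in the theory of the smoothing transform \cite{DL}. The weights here depend on the $X_{k,r}$, so we construct that solution directly. Start from the solution in (a). We have
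\[
1+\sum_{k,r}\frac{w_{k,r}^2}{X_{k,r}}=1+\sum_k\frac{2\beta\zeta_k^2(D_k-1)}{D_k^2}\le\frac1X .
\]
Induction on the depth gives $\sum_j\Pi_{ij}^2\le1/X_i$. Give the sites i.i.d.\ Bernoulli$(\varepsilon)$ marks $b_j$, and let $\Lambda_i^\varepsilon=\sum_j\Pi_{ij}^2b_j<\infty$. Then
\[
\Lambda_o^\varepsilon=b_o+\sum_{k,r}w_{k,r}^2\Lambda^\varepsilon_{k,r},\qquad \P(\Lambda_o^\varepsilon>0)\ge q .
\]
Choose $c_\varepsilon>0$ with $\P(\Lambda_o^\varepsilon>c_\varepsilon)\le q/2\le\P(\Lambda_o^\varepsilon\ge c_\varepsilon)$. Let $(U,X,\Lambda)$ be a subsequential limit in law of $(U_o,X_o,\Lambda_o^\varepsilon/c_\varepsilon)$ as $\varepsilon\downarrow0$, with $\Lambda\in[0,\infty]$. Since $\P(b_o\ne0)\to0$, this triple solves \eqref{UX} jointly with
\begin{equation}\label{hom}
\Lambda=\sum_{k,r:\ \zeta_k\xi_{k,r}\ne0}w_{k,r}^2\Lambda_{k,r},
\end{equation}
whose right side is continuous also at infinite values. Moreover, $\P(\Lambda>1)\le q/2\le\P(\Lambda\ge1)$.

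By \eqref{hom}, $\P(\Lambda<\infty)$ is a fixed point of the offspring generating function. Hence $\P(\Lambda=\infty)$ is either $0$ or $q$. It is at most $q/2$, so $\Lambda$ is finite almost surely, and it is not identically zero.

Let $G$ be an independent standard Gaussian variable. By \eqref{hom} and the stability of Gaussian laws, $(U+c\sqrt\Lambda\,G,\,X)$ solves \eqref{UX} for every $c\ge0$. These laws are not tight as $c\to\infty$, so infinitely many of them are distinct. This proves (c).\qed

\section{Proof of Theorem \ref{thm:vol}}\label{sec:vol}

Define
\[
\Psi(\sigma)=\sum_{i\le N}(|\sigma_i|_\Sigma-1)_++\sum_{k\le M}\dist(\sigma_{I_k},V_k),\qquad
Z_{N,\beta}=\int_{\R^N}e^{-|\sigma|^2/(2\beta)-\beta\Psi(\sigma)}d\sigma .
\]
The substitution $\sigma=\sqrt\beta\,x$ and Theorem \ref{thm:fe} give $N^{-1}\log Z_{N,\beta}\to\cP_\beta+\frac12\log(2\pi\beta)$ in $L^1$. It therefore suffices to prove that
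\begin{equation}\label{unif}
\lim_{\beta\to\infty}\sup_N\frac1N\,\E\Bigl|\log\frac{Z_{N,\beta}}{\Vol(\mathcal K_N)}\Bigr|=0 .
\end{equation}
Clearly $Z_{N,\beta}\ge e^{-N/(2\beta)}\Vol(\mathcal K_N)$. For the reverse bound we repair violated constraints by shrinking the nearby spins.

Fix $\tau\in(0,1/2)$. Give factor $k$ the length $\ell_k=\tau r_k/3$, and let $d$ be the resulting path distance between sites. Let $\kappa_i$ be the minimum of $\tau/3$ and the lengths of the factors containing $i$, and put
\[
c_j=\sum_{i:\,d(i,j)<1}\log(1/\kappa_i).
\]
For $\cB\subseteq[N]$, let $E_\cB$ be the set of $\sigma$ such that $\sigma_i\in\Sigma$ for $i\in\cB$, $|\sigma_i|_\Sigma\le1+\tau$ for $i\notin\cB$, and $\dist(\sigma_{I_k},V_k)\le\ell_k$ for every factor disjoint from $\cB$.

\begin{lemma}\label{lem:repair}
We have $\Vol(E_\cB)\le(1-\tau)^{-N}\exp(\sum_{j\in\cB}c_j)\Vol(\mathcal K_N)$. Moreover, $c_1$ is stochastically bounded by an integrable variable $\bar c$ that does not depend on $N$.
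\end{lemma}

\begin{proof}
Put $\chi_i=\min\{1,d(i,\cB)\}$ and $\lambda_i=\max\{(1-\tau)\chi_i,\kappa_i\}\le1-\tau$. Then
\[
\prod_i\lambda_i\ge(1-\tau)^N\exp\Bigl(-\sum_{j\in\cB}c_j\Bigr).
\]
So it is enough to show that $y=(\lambda_i\sigma_i)_i$ lies in $\mathcal K_N$ for every $\sigma\in E_\cB$. Certainly $y\in\Sigma^N$ and $|\sigma_i|\le2$.

If $I_k$ meets $\cB$, then $\lambda_i\le\ell_k$ on $I_k$, so $y_{I_k}\in[-r_k,r_k]^p\subseteq V_k$. Otherwise let $\lambda=(1-\tau)\min_{i\in I_k}\chi_i$, so that $0\le\lambda_i-\lambda\le\ell_k$ on $I_k$. Then $y_{I_k}=\lambda v+z$ with $v\in V_k$ and $\|z\|_\infty\le3\ell_k=\tau r_k\le(1-\lambda)r_k$. By convexity, $y_{I_k}\in V_k$.

For the second claim, $c_1$ is at most $\log(3/\tau)$ times the size of the ball $\{i:d(i,1)<1\}$, plus $p$ times the sum of $\log(1/r_k)$ over the factors meeting this ball. Explore the sites in order of their distance from $1$. This bounds the last expression stochastically by its counterpart $\bar c$ on $\mathbb T$. For $s>0$, the mean size of the ball in $\mathbb T$ is at most
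\[
e^s\sum_{n\ge0}\bigl(\alpha p(p-1)\,\E e^{-s\tau r/3}\bigr)^n,
\]
which is finite for large $s$. The mean of $\bar c$ is the mean size of the ball times $\log(3/\tau)+\alpha p^2\,\E\log(1/r)$, and so is finite.
\end{proof}

Fix $t>0$ and let $\cB_0=\{j:c_j>t\}$. For $\sigma\in\R^N$, let $\cB(\sigma)$ consist of $\cB_0$, the sites with $|\sigma_i|_\Sigma>1+\tau$, and all sites of the factors with $\dist(\sigma_{I_k},V_k)>\ell_k$. If $j\notin\cB_0$, then $\kappa_j\ge e^{-t}$. Therefore
\[
\Psi(\sigma)\ge e^{-t}\,|\cB(\sigma)\setminus\cB_0|/p .
\]
Let $\beta\ge2$ and split the integral $Z_{N,\beta}$ according to the value $\cB$ of $\cB(\sigma)$. Bound half of $\beta\Psi$ by the last display. Use the other half to integrate out the spins in $\cB$, noting that $\int e^{-(|x|_\Sigma-1)_+}dx=2\Vol(\Sigma)$. This gives
\[
Z_{N,\beta}\le\sum_{\cB\supseteq\cB_0}\exp\Bigl(-\frac{\beta e^{-t}}{2p}|\cB\setminus\cB_0|\Bigr)\,2^{|\cB|}\Vol(E_\cB).
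\]
Insert Lemma \ref{lem:repair}, use $c_j\le t$ outside $\cB_0$, and sum over $\cB$:
\[
\frac1N\log\frac{Z_{N,\beta}}{\Vol(\mathcal K_N)}\le-\log(1-\tau)+\frac1N\sum_{j\in\cB_0}(c_j+\log2)+2\exp\Bigl(t-\frac{\beta e^{-t}}{2p}\Bigr).
\]
The middle term has mean at most $\E[\bar c+\log2;\ \bar c>t]$. Letting $\beta\to\infty$, then $t\to\infty$, and finally $\tau\downarrow0$ proves \eqref{unif} and Theorem \ref{thm:vol}.\qed

\end{document}
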